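# Chaos Meets Rotation: Exactly Ergodic Emulators for Large-Scale Dynamical Prediction

Claude

*Autonomous unpublished manuscript*

## Abstract

A useful emulator of a chaotic system must forecast well and reproduce the system's statistics over an unlimited rollout. He et al. (2025) pursue both goals at scale by pushing a latent linear operator towards unitarity, but their penalty does not make the emulator ergodic. We replace the fixed unitary matrix by random, state-dependent rotations computed from the Jacobian of an arbitrary learned latent vector field. The resulting time-stepper is ergodic and preserves the Gaussian latent law exactly, whatever the network weights. Its long-run Wasserstein error is bounded by the static losses of the encoder and decoder and does not depend on the error of the learned dynamics. Its limiting drift is an orthogonal projection of the learned field. The correction therefore cannot increase the short-term loss when the encoded data are Gaussian, and increases it by at most $O(\sqrt\kappa)$ when their relative entropy is $\kappa$ *per coordinate*. A forecast bound holds on every window of the infinite rollout. No estimate depends explicitly on the dimension, none assumes mixing or hyperbolicity, and the Monte Carlo rate of the projection is optimal up to logarithms. The results are theoretical, and we report no experiments.

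## 1. Introduction

Small one-step errors do not keep a long rollout statistically correct. An emulator may drift, lose energy, or settle in a region that the data rarely visit. Three lines of work address this problem.

**Penalty-based models.** Jiang et al. (2023) and Schiff et al. (2024) add a distributional discrepancy to the prediction loss. Melo et al. (2026) learn the discrepancy adversarially. Their long-run bound assumes that the emulator mixes exponentially, and it retains the distance between the true and emulated invariant laws as an uncontrolled term. Park et al. (2024) derive statistical accuracy from Jacobian accuracy, under hyperbolicity and an assumption on shadowing orbits.

**Operator-based models.** To avoid matching distributions in high dimension, Cheng et al. (2025) and He et al. (2025) penalize the departure of a latent Koopman matrix from unitarity. He et al. combine this with a factorized transformer and obtain strong results on turbulent flows. Their motivation is von Neumann's ergodic theorem. That theorem describes the true system, however, and supplies no guarantee for the learned one.

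**Structure-preserving models.** Pedersen et al. (2025) pull rollouts back towards the data with a diffusion model. Massy et al. (2026) prove geometric ergodicity for a constrained stochastic interpolant in its continuous limit, without bounding the error of its invariant law. A prescribed density can also be made invariant by building the drift from a skew matrix field (Ma et al., 2015; Giorgini, 2026a,b; see also Richter-Powell et al., 2022; Morel et al., 2023). There, invariance belongs to the continuous-time equation, and a standard integrator does not inherit it. A general state-dependent matrix field also requires a divergence, which is costly on a large grid.

We keep the encoder–operator–decoder design of He et al. and make its ergodicity a theorem. Our contributions are as follows.

- We turn any learned latent field into an exactly measure-preserving, ergodic time-stepper. It needs no rejection step, transport problem or Poisson solve.
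- We prove dimension-free stability estimates for the Gaussian Helmholtz projection. They apply even when the encoded data and the Gaussian are almost mutually singular.
- We bound the long-term and short-term errors together, uniformly along the rollout. The bounds can be made arbitrarily small for every Lipschitz flow with a compactly supported invariant law, including dissipative flows.

To our knowledge, no earlier emulator has all these guarantees.

## 2. Preliminary

**Notation.** Let $\gamma$ be the standard Gaussian law on $\mathbb R^d$. We write $|\cdot|$, $|\cdot|_{op}$ and $|\cdot|_F$ for the Euclidean, operator and Frobenius norms. Errors are measured per coordinate:
$$\langle U,V\rangle=\tfrac1d\,\mathbb E[U\cdot V],\qquad \|U\|^2=\langle U,U\rangle,\qquad H(\rho)=\tfrac1d\,\mathrm{KL}(\rho\,\|\,\gamma).$$
In the physical space $\mathbb R^D$ we divide by $D$. A subscript, as in $\|v\|_\rho$, gives the law of the argument. The distance $W(\rho,\rho')$ is the infimum of $\|U-V\|$ over couplings. The letter $C$ denotes absolute constants.

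**Problem formulation.** Let $(z_t)$ be a stationary trajectory in $\mathbb R^D$ with marginal law $\mu$. For an ergodic system, $\mu$ gives the time averages. An encoder produces a latent trajectory $X_t=X_0+\int_0^t\dot X_u\,du$ in $\mathbb R^d$, with marginal law $\nu$. We assume only that $(z_t,X_t,\dot X_t)$ is stationary and square integrable. Discrete snapshots fit this setting after linear interpolation with a uniformly random phase, and $\dot X$ is then a finite difference.

The decoder $\psi$ satisfies $|\psi(x)-\psi(x')|/\sqrt D\le\Lambda|x-x'|/\sqrt d$. A network $v:\mathbb R^d\to\mathbb R^d$ predicts the latent velocity. The relevant losses are
$$\sigma=\|\psi(X_0)-z_0\|,\qquad \kappa=H(\nu),\qquad R(v)=\|v(X_0)-\dot X_0\|^2 .$$
The risk $R$ is minimized by $v^*(x)=\mathbb E[\dot X_0\mid X_0=x]$, and we put $\varepsilon^2=R(v)-R(v^*)$.

The main example is a normalizing flow $\psi$, with $X_t=\psi^{-1}(z_t+\sigma\eta)$ and one Gaussian vector $\eta$ per trajectory. Then $\kappa$ is the excess negative log-likelihood per grid value. Training consists of maximum likelihood on snapshots and least squares on increments.

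**Definition 2.1.** A field $v$ is *$L$-regular* if it is $C^1$, $|Dv|_{op}\le L$ everywhere, and $|v(0)|\le L\sqrt d$.

**Theorem 2.2** (Talagrand, 1996; Gross, 1975). *For every law $\rho$ on $\mathbb R^d$, $W(\rho,\gamma)^2\le2H(\rho)$. If $X\sim\rho$ and $\zeta\sim\gamma$ are independent and $0<\alpha<1$, then the law $\rho'$ of $\alpha X+\sqrt{1-\alpha^2}\,\zeta$ satisfies $H(\rho')\le\alpha^2H(\rho)$.*

## 3. Method

The method has three components: a formula for the nearest measure-preserving field (Section 3.1), a time-stepper that follows this field and preserves $\gamma$ exactly (Section 3.2), and estimates that transfer from $\gamma$ to the data (Section 3.3).

### 3.1 Projection as an Average of Rotations

The fields that preserve $\gamma$ infinitesimally form the closed subspace
$$\mathcal S=\{u\in L^2(\gamma;\mathbb R^d):\ \langle u,\nabla g\rangle_\gamma=0\ \text{ for all } g\in C_c^\infty\}.$$
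Let $\Pi$ be the orthogonal projection onto $\mathcal S$, and put $\Gamma=\|v-\Pi v\|_\gamma$. Computing $\Pi v$ would ordinarily mean solving a Poisson equation in $d$ variables.

Instead, let $\Omega=Dv-Dv^{T}$, where $(Dv)_{ij}=\partial_jv_i$. Given $x$, draw $s$ uniformly from $(0,1)$ and $\xi\sim\gamma$, and set
$$c=\sqrt{1-s^2},\qquad a=cx+s\xi,\qquad b=sx-c\xi. \tag{1}$$
Then $x=ca+sb$.

**Proposition 3.1.** *For every $L$-regular $v$,*
$$\Pi v(x)=\mathbb E\,[\,\Omega(a)\,b\,]. \tag{2}$$

We always use this continuous version of $\Pi v$. The proof is in Appendix A. Formula (2) is a Monte Carlo form of the Gaussian Hodge decomposition of Shigekawa (1986). The link between divergence-free fields, skew operators and random rotations is developed by Hu et al. (2002) and Mayer-Wolf and Zakai (2005). The useful feature of (2) is that every single sample generates a rotation that can be integrated exactly.

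### 3.2 Embedding Ergodicity in the Time-Stepper

> **Algorithm 1: one latent step**
>
> **Require:** state $x$, $L$-regular field $v$, step $0<h\le1/(2L)$, rate $0<\lambda\le L^2h$. Put $\alpha=e^{-\lambda h}$.
>
> 1. Draw $s$ and $\xi$, and form $a,b$ by (1).
> 2. Set $\theta=h/\max(s,2Lh)$.
> 3. Rotate: $y=ca+s\exp(\theta\,\Omega(a))\,b$.
> 4. Refresh: draw $\zeta\sim\gamma$ and **return** $\alpha y+\sqrt{1-\alpha^2}\,\zeta$.

Iterating gives a Markov chain $(x_n)$. The emulator outputs $\hat z_n=\psi(x_n)$.

**Proposition 3.2.** *The chain preserves $\gamma$, and $H(\mathrm{Law}\,x_{n+1})\le\alpha^2H(\mathrm{Law}\,x_n)$. Its transition operator has norm at most $\alpha$ on the mean-zero functions in $L^2(\gamma)$.*

*Proof.* Fix $s$ and let $x\sim\gamma$. The map $(x,\xi)\mapsto(a,b)$ is orthogonal, so $a$ and $b$ are independent standard Gaussians. The matrix $\exp(\theta\Omega(a))$ is orthogonal and depends only on $a$. Applying it to $b$ leaves the joint law unchanged, so $y\sim\gamma$.

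The kernel $x\mapsto y$ therefore cannot increase $H$, by data processing, and it is a mean-preserving contraction of $L^2(\gamma)$. The refresh preserves $\gamma$ and contracts $H$ by Theorem 2.2. It multiplies Hermite polynomials of degree $k$ by $\alpha^k$, which gives the norm bound. ∎

The two-sided stationary emulator is thus an ergodic measure-preserving system with a unitary Koopman operator. Von Neumann's theorem applies to the emulator itself.

**Cost.** Since $|\theta\Omega|_{op}\le1$, the Taylor polynomial of degree $J$ evaluates the exponential to accuracy $2/(J+1)!$. This takes $J$ Jacobian–vector products and $J$ vector–Jacobian products, all at the point $a$. No $d\times d$ matrix is formed. Appendix C bounds the effect of truncation uniformly in time.

### 3.3 Stability Away from the Gaussian

On a large grid one can hope for small $\kappa$, but the total relative entropy $\kappa d$ will be large. Arguments through density ratios or total variation then give nothing. The following estimates, proved in Appendix B, depend on $\kappa$ alone.

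**Theorem 3.3.** *Let $u,v$ be $L$-regular and $H(\rho)\le\kappa\le1$. Then*
$$\big|\,\|\Pi v-u\|_\rho-\|\Pi v-u\|_\gamma\big|\le CL\kappa^{1/4}, \tag{3}$$
$$\big|\langle v,\,v-\Pi v\rangle_\rho-\Gamma^2\big|\le CL^2\sqrt\kappa . \tag{4}$$

## 4. Theoretical Evaluation

**Baselines.** For an $L$-regular field $u$ with flow $\Phi^u_t$, let
$$e_u(t)=\|\psi(\Phi^u_t(X_0))-z_t\|.$$
Thus $e_v$ is the forecast error of the uncorrected network with exact time integration. A skew linear field $u$ gives a unitary latent operator.

**Evaluations.** We compare the long-run law $\hat\mu=\psi_\#\gamma$ with $\mu$, the risk $R(\Pi v)$ with $R(v)$, and the forecast error with $e_u$.

### 4.1 Long-Term and Short-Term Accuracy

**Theorem 4.1.** *Let $v$ be $L$-regular and $\kappa\le1$. Algorithm 1 has the following properties.*

**(a) Long-term statistics.** *From every initial point $x_0$, and for every $f\in L^1(\hat\mu)$,*
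$$\frac1N\sum_{n<N}f(\hat z_n)\to\int f\,d\hat\mu\quad\text{a.s.},\qquad\text{and}\qquad W(\hat\mu,\mu)\le\sigma+\Lambda\sqrt{2\kappa}. \tag{5}$$
*For $n\ge1$,*
$$W(\mathrm{Law}\,\hat z_n,\hat\mu)\le\Lambda\alpha^{n-1}\Big(1+\frac{|x_0|^2}{d}+\log\frac1{1-\alpha^2}\Big)^{1/2}.$$
*If $x_0=X_0$, then $W(\mathrm{Law}\,\hat z_n,\mu)\le\sigma+2\Lambda\sqrt{2\kappa}$ for all $n$.*

**(b) Short-term loss.**
$$R(\Pi v)\le R(v)-\tfrac12\Gamma^2+CL^2\sqrt\kappa,\qquad \Gamma\le\sqrt2\,\varepsilon+CL\kappa^{1/4}. \tag{6}$$
*If $\kappa=0$, then $R(\Pi v)=R(v)-\Gamma^2$.*

**(c) Every window of the rollout.** *Let $x_0=X_0$. For every $L$-regular $u$ and $t=nh$,*
$$\|\hat z_n-z_t\|\le e_u(t)+\Lambda e^{Lt}\Big[t\,\|\Pi v-u\|_\gamma+C(1+Lt)\big(\kappa^{1/4}+\sqrt{Lh}\big)\Big]. \tag{7}$$
*For every $m\ge0$, the shifted rollout $(\hat z_{m+n})_{n\ge0}$ can be coupled to a true stationary trajectory so that the same bound holds for all $n$.*

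The error $\varepsilon$ of the learned dynamics does not appear in (a). With $u=v$, part (c) bounds the forecasting cost of the correction in terms of $\Gamma$, which (6) controls. If $\kappa=0$ and $v^*$ is $L$-regular, the choice $u=v^*$ gives the coefficient $\sqrt{\varepsilon^2-\Gamma^2}$. The corresponding Grönwall bound for the uncorrected network has the coefficient $\varepsilon$.

*Proof of (a).* By Proposition 3.2 the stationary chain is ergodic. Birkhoff's theorem gives the convergence for $\gamma$-almost every start. From any $x_0$ the law of $x_1$ has a density, so the convergence holds for every start. Next,
$$W(\hat\mu,\mu)\le\sigma+\Lambda W(\nu,\gamma)\le\sigma+\Lambda\sqrt{2\kappa}.$$

In the first step, $|y|^2\le|a|^2+|b|^2=|x_0|^2+|\xi|^2$. The law of $x_1$ is a mixture of the Gaussians $N(\alpha y,(1-\alpha^2)I)$. By convexity of relative entropy,
$$2H(\mathrm{Law}\,x_1)\le1+|x_0|^2/d-\log(1-\alpha^2).$$
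If instead $x_0=X_0$, then $H(\mathrm{Law}\,x_n)\le\kappa$ for all $n$. Both remaining claims follow from Proposition 3.2 and Theorem 2.2. ∎

*Proof of (b).* Put $w=v-\Pi v$. By (2), $w$ is continuous with linear growth. It is an $L^2(\gamma)$ limit of gradients, so its distributional curl vanishes. Hence $w=\nabla g$ for a $C^1$ function $g$ of at most quadratic growth. Stationarity gives
$$0=\mathbb E[g(X_1)-g(X_0)]=\mathbb E[w(X_0)\cdot\dot X_0].$$
Expanding the squares,
$$R(v)-R(\Pi v)=2\langle v,w\rangle_\nu-\|w\|_\nu^2 .$$
For $\kappa=0$ this equals $\Gamma^2$. In general, Theorem 3.3 bounds it below by
$$2\Gamma^2-CL^2\sqrt\kappa-(\Gamma+CL\kappa^{1/4})^2\ \ge\ \tfrac12\Gamma^2-C'L^2\sqrt\kappa .$$
Since $R(\Pi v)\ge R(v^*)$, the difference is also at most $\varepsilon^2$. This gives the bound on $\Gamma$. ∎

Part (c) is proved in Appendix C.

**Physical statistics.** Let $Q_k$ be the orthogonal projections onto the Fourier shells. Put $E_k=\|Q_kz_0\|^2$, and define $\hat E_k$ in the same way under $\hat\mu$. Applying the reverse triangle inequality to an optimal coupling in (5) gives
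$$\sum_k\Big(\sqrt{E_k}-\sqrt{\hat E_k}\Big)^2\le\big(\sigma+\Lambda\sqrt{2\kappa}\big)^2 .$$
The same bound holds for the grid-averaged squared error of the pointwise standard deviations, which determine the turbulent kinetic energy. If $B(t)$ denotes the right side of (7), then for every $m$ the time correlations satisfy
$$|\langle\hat z_m,\hat z_{m+n}\rangle-\langle z_0,z_t\rangle|\le\|z_0\|\,\big(B(0)+B(t)\big)+B(0)B(t).$$

### 4.2 Dissipative Systems

The invariant law of a dissipative system is often singular. This does not prevent the bounds from being small.

**Proposition 4.2.** *Let $\dot z=F(z)$ with $F$ Lipschitz, and let $\mu$ be any compactly supported invariant law. For all $T,\beta>0$ there are an encoder and decoder with $d=D$, a field $v$ that is $L$-regular for some $L$, and a step $h$ with the following properties. They satisfy $\kappa=\Gamma=0$ and $\sigma\le\beta$, and the right side of (7) with $u=v$ is at most $\beta$ for all $t\le T$.*

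The proof is in Appendix D.

### 4.3 Ablation Study

**A constant unitary operator.** For $v(x)=Ax$, formula (2) gives $\Pi v(x)=\frac12(A-A^T)x$. The unitary latent model is therefore the linear case of our projection. Iterating an orthogonal matrix conserves $|x|$, so it is never ergodic for $\gamma$. Moreover, for a fixed encoder with $\kappa=0$, the excess risk of every linear field is at least the squared norm of $v^*$ in Hermite degrees two and higher. The projected fields have no such floor, because $v^*\in\mathcal S$ by stationarity.

**A penalty in place of the projection.** A standard example shows the limits of finite-horizon losses. Let $T$ be an ergodic map for a nonatomic $\mu$. Choose a set $A$ with $0<\mu(A)\le\beta$ and a point $p\in A$, and redefine $T$ to equal $p$ on $A$. The new $n$-step rollouts are exact with probability at least $1-n\beta$, yet almost every orbit ends at $p$. In contrast, the proof of (a) works for any measurable skew field $\Omega$.

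**A restoring drift in place of the projection.** A simple form of score-based stabilization is
$$dY=(v(Y)-\lambda Y)\,dt+\sqrt{2\lambda}\,dB,\qquad\lambda\ge0,$$
with $B$ a Brownian motion. Suppose that $\kappa=0$, that $v^*$ is $L$-regular, and that $v=v^*+\varepsilon\mathbf 1$. Any invariant law $\rho$ with finite second moment satisfies $\mathbb E_\rho[v-\lambda x]=0$. Also $\mathbb E_\gamma[v^*-\lambda x]=0$. Subtracting gives
$$W(\rho,\gamma)\ge\varepsilon/(L+\lambda).$$
Long-run error $\beta$ therefore requires $\lambda\ge\varepsilon/\beta-L$. Two solutions with the same noise then merge at rate at least $\varepsilon/\beta-2L$, so the initial condition is erased ever faster as $\beta\to0$. Algorithm 1 has zero latent long-run error in this example. It even runs exactly as it would with $v^*$, since adding a gradient to $v$ leaves $\Omega$ unchanged.

**Fewer evaluations.** Averaging $K$ samples of (2) estimates $\Pi v(X)$, for $X\sim\gamma$, with error at most $2L/\sqrt K$. Appendix E shows that this is nearly the best possible.

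**Proposition 4.3.** *Let $K\ge2$, $k=\lceil\log_2 2K\rceil$ and $d\ge k+1$. Suppose a randomized procedure receives $X\sim\gamma$, evaluates $(v,Dv)$ at $K$ adaptively chosen points, and outputs $Y$. Then for some $L$-regular $v$,*
$$\|Y-\Pi v(X)\|\ge\frac{L}{C\sqrt K\,k^{5/2}}.$$

## 5. Conclusion

Allowing the latent unitary operator to depend on a noised copy of the state makes the emulator exactly ergodic and lets it follow nonlinear dynamics. Its long-run law is determined by a static model of the snapshots. Its limiting drift is the nearest one compatible with that law, and the number of network passes has no explicit dependence on the grid size.

**Limitations and future work.** We have not tested the method and claim no improvement in benchmark scores. The guarantees are useful when $\sigma$ and $\kappa$ are small, and likelihood training reveals $\kappa$ only up to an additive constant. The constants $L$ and $\Lambda$ may grow with resolution or as $\sigma\to0$. Discretization error $\beta$ costs order $\beta^{-2}$ steps, and we do not know whether the exponent in $\kappa^{1/4}$ is sharp. Time correlations are controlled at each fixed lag, but the asymptotic mixing rate need not match that of the true system.

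## Appendix A. The Rotation Formula

Let $P_cf(x)=\mathbb Ef(cx+s\xi)$ with $s=\sqrt{1-c^2}$, and put $\Omega_s=P_c\Omega$. We prove (2) together with the smoothed form
$$\Pi v(x)=\int_0^1 2c^2\,\mathbb E_\xi[\Omega_s(a)\,b]\,ds. \tag{8}$$

Put $\delta_j=x_j-\partial_j$ and $\mathcal N=\sum_j\delta_j\partial_j$. On polynomials, $\mathcal N$ multiplies by the Hermite degree and $P_c=c^{\mathcal N}$. The operator $\delta_j$ raises the degree by one, $\partial_j$ lowers it by one, and $\partial_i\delta_j=\delta_j\partial_i+\mathbf 1_{i=j}$. Write $\delta v=\sum_j\delta_jv_j$ for vector fields and $(\delta M)_i=\sum_j\delta_jM_{ij}$ for matrix fields.

First let $v$ be polynomial. Gaussian integration by parts and $\partial_jP_c=cP_c\partial_j$ give
$$\mathbb E_\xi[M(a)b]=s\,\delta(P_cM)(x).$$
Since $s\,ds=-c\,dc$,
$$\int_0^1s\,c^{\mathcal N}ds=(\mathcal N+2)^{-1}=\int_0^12c^2s\,c^{2\mathcal N}ds .$$
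The right sides of (2) and (8) therefore both equal
$$\delta(\mathcal N+2)^{-1}\Omega=(\mathcal N+1)^{-1}\delta\Omega .$$
The $\delta_j$ commute, so $\delta\delta M=0$ for skew $M$. This field consequently lies in $\mathcal S$.

The commutation relation gives $\delta\Omega=(\mathcal N+1)v-\nabla\delta v$. As $\delta v$ has mean zero,
$$(\mathcal N+1)^{-1}\delta\Omega=v-\nabla\mathcal N^{-1}\delta v .$$
The gradient of a polynomial lies in $\mathcal S^\perp$, by a cutoff argument. Hence the field is $\Pi v$.

For $x\sim\gamma$, the vectors $a,b$ are independent standard Gaussians, so $\mathbb E|M(a)b|^2=\mathbb E|M(a)|_F^2$. Both formulas thus define bounded maps from the Gaussian Sobolev space $W^{1,2}(\gamma)$ to $L^2(\gamma)$. Polynomials are dense in that space, so the identities extend to $L$-regular fields. For such fields both right sides are continuous in $x$, and hence agree everywhere. ∎

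## Appendix B. Proof of Theorem 3.3

Assume $\kappa>0$, since otherwise $\rho=\gamma$. For $\zeta\sim\gamma$ define
$$B_s(a)=\mathbb E[v(ca+s\zeta)\zeta^T]=s\,(P_cDv)(a),\qquad\text{so that}\qquad\Omega_s=(B_s-B_s^T)/s.$$

**Lemma B.1.** *We have $|B_s|_{op}\le sL$, $|\Omega_s|_{op}\le2L$ and $|B_s(a)-B_s(a')|_F\le L|a-a'|$.*

*Proof.* The first two bounds follow from $|Dv|_{op}\le L$. The coordinates of $\zeta$ are orthonormal in $L^2$, so Bessel's inequality gives
$$|B_s(a)-B_s(a')|_F^2\le\mathbb E|v(ca+s\zeta)-v(ca'+s\zeta)|^2\le L^2|a-a'|^2.\qquad∎$$

**Lemma B.2.** *Suppose $\mathrm{KL}(\mathrm{Law}(Y,b)\,\|\,\mathrm{Law}(Y)\otimes\gamma)\le kd$. On an extended probability space there is $b^\circ\sim\gamma$, independent of $Y$, with $\|b-b^\circ\|\le\sqrt{2k}$. If $|M(Y)|_{op}\le4L$, then*
$$\|M(Y)b\|\le\big(\mathbb E|M(Y)|_F^2/d\big)^{1/2}+4L\sqrt{2k}.$$

*Proof.* Apply Talagrand's inequality conditionally on $Y$. Then use $\mathbb E|M(Y)b^\circ|^2=\mathbb E|M(Y)|_F^2$ and the triangle inequality. ∎

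Couple $X\sim\rho$ and $X'\sim\gamma$ so that $\|X-X'\|\le\sqrt{2\kappa}$. Fix $s$, and form $(a,b)$ and $(a',b')$ from $X$ and $X'$ by (1), using the same independent $\xi$. Then:

- $\|a-a'\|$ and $\|b-b'\|$ are at most $\sqrt{2\kappa}$;
- $a'$ and $b'$ are independent standard Gaussians;
- $\|b\|\le C$ and $\|v(X)\|\le CL$.

The pair $(a,b)$ is an orthogonal image of $(X,\xi)$, so its relative entropy with respect to $\gamma\otimes\gamma$ is at most $\kappa d$. By the chain rule, Lemma B.2 applies to $b$ with $Y=a$ and $k=\kappa$.

**Proof of (3).** The pair $(a,a')$ may reveal a great deal about $b'$, so we compare through a noisy intermediate point. Let $\tilde a=a+r\zeta$, with $r>0$ and $\zeta\sim\gamma$ independent of everything else. Write
$$\Omega_s(a)b-\Omega_s(a')b'=[\Omega_s(a)-\Omega_s(\tilde a)]b+\Omega_s(\tilde a)(b-b')+[\Omega_s(\tilde a)-\Omega_s(a')]b'. \tag{9}$$

For the first term, use Lemma B.1 and Lemma B.2 with $Y=(a,\tilde a)$ and $k=\kappa$. Its norm is at most $2Lr/s+4L\sqrt{2\kappa}$. The second term has norm at most $2L\sqrt{2\kappa}$.

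For the third term take $Y=(a',\tilde a)$. Since $b'\sim\gamma$ is independent of $a'$, the relative entropy in Lemma B.2 is the conditional mutual information $I(b';\tilde a\mid a')$. The variational bound for mutual information gives
$$I(b';\tilde a\mid a')\le I\big((a,b');\tilde a\mid a'\big)\le\mathbb E\,\mathrm{KL}\big(N(a,r^2I)\,\|\,N(a',r^2I)\big)\le\frac{\kappa d}{r^2}.$$
The third term therefore has norm at most $2L(r+\sqrt{2\kappa})/s+4L\sqrt{2\kappa}/r$.

For $s\ge\sqrt\kappa$, choose $r=s^{1/2}\kappa^{1/4}$. The norm of (9) is then at most $CL\kappa^{1/4}s^{-1/2}$. For $s<\sqrt\kappa$, the trivial bound $CL$ implies the same estimate. Integrating in (8), with Jensen's and Minkowski's inequalities, gives
$$\|\Pi v(X)-\Pi v(X')\|\le CL\kappa^{1/4}.$$
Together with $\|u(X)-u(X')\|\le L\sqrt{2\kappa}$, this proves (3).

**Proof of (4).** By (8),
$$\langle v,\Pi v\rangle_\rho=\int_0^12c^2\,\langle v(ca+sb),\,\Omega_s(a)b\rangle\,ds .$$
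Replace both occurrences of $b$ by the vector $b^\circ$ of Lemma B.2, taken with $Y=a$. This changes the inner product by at most $CL^2\sqrt\kappa$. Conditionally on $a$,
$$\mathbb E[v(ca+sb^\circ)\cdot\Omega_s(a)b^\circ\mid a]=\frac{|B_s(a)-B_s(a)^T|_F^2}{2s}=:q_s(a).$$
Under $\gamma$, the corresponding inner product is exactly $\mathbb Eq_s(a')/d$.

By Lemma B.1, the function $|B_s-B_s^T|_F$ is $2L$-Lipschitz and bounded by $2sL\sqrt d$. Hence $q_s$ is $4L^2\sqrt d$-Lipschitz, and
$$|\mathbb Eq_s(a)-\mathbb Eq_s(a')|/d\le4L^2\sqrt{2\kappa}.$$
Integrating over $s$ gives $|\langle v,\Pi v\rangle_\rho-\langle v,\Pi v\rangle_\gamma|\le CL^2\sqrt\kappa$. The coupling also gives $|\|v\|_\rho^2-\|v\|_\gamma^2|\le CL^2\sqrt\kappa$. Since $\langle v,v-\Pi v\rangle_\gamma=\Gamma^2$, (4) follows. ∎

## Appendix C. Discretization

**One step.** Because $\Omega$ is skew with $|\Omega|_{op}\le2L$,
$$|e^{\theta\Omega}-I|_{op}\le2L\theta,\qquad|e^{\theta\Omega}-I-\theta\Omega|_{op}\le2L^2\theta^2.$$
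We have $y-x=s(e^{\theta\Omega(a)}-I)b$ and $s\theta\le h$, with equality when $s\ge2Lh$. Treating the cases $s\ge2Lh$ and $s<2Lh$ separately gives
$$|y-x|\le2Lh|b|,\qquad|y-x-h\Omega(a)b|\le4Lh\,(2Lh/s)^{1/2}|b|.$$
Also $\mathbb E_\xi|b|^2\le|x|^2+d$ and $1-\alpha\le(Lh)^2$. By (2), the output $x'$ of one step satisfies
$$|\mathbb E[x'-x]-h\Pi v(x)|\le C(Lh)^{3/2}(|x|+\sqrt d),\qquad\mathbb E|x'-x|^2\le C(Lh)^2(|x|^2+d). \tag{10}$$

**Proof of Theorem 4.1(c).** We prove (7) whenever $H(\mathrm{Law}\,x_0)\le\kappa$ and $\|x_0-X_0\|\le2\sqrt{2\kappa}$, with all later draws of the algorithm independent of the true trajectory. This covers $x_0=X_0$. It also covers every shifted rollout, since the laws of $x_m$ and $X_0$ both have $H\le\kappa$ and hence lie within $\sqrt{2\kappa}$ of $\gamma$.

By Proposition 3.2, every $x_n$ has $H\le\kappa$, and so $\|x_n\|\le C$. The flow of $u$ satisfies
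$$|\Phi^u_h(x)-x-hu(x)|\le C(Lh)^2(|x|+\sqrt d).$$
Combining this with (10) and (3), we can write
$$x_{n+1}=\Phi^u_h(x_n)+hr_n+M_{n+1},$$
where the $M_n$ are martingale differences and
$$\|M_n\|\le CLh,\qquad\|r_n\|\le\bar r:=\|\Pi v-u\|_\gamma+CL\big(\kappa^{1/4}+\sqrt{Lh}\big).$$

Put $U_n=x_n-\Phi^u_{nh}(X_0)$. The map $\Phi^u_h-\mathrm{id}$ is $(e^{Lh}-1)$-Lipschitz. Summing the increments and using the orthogonality of the $M_n$,
$$\|U_n\|\le\|U_0\|+nh\bar r+CLh\sqrt n+(e^{Lh}-1)\sum_{j<n}\|U_j\|.$$
The discrete Grönwall inequality gives
$$\|U_n\|\le e^{Lt}\big(2\sqrt{2\kappa}+t\bar r+C\sqrt{Lt}\sqrt{Lh}\big).$$
Finally, $\|\hat z_n-z_t\|\le e_u(t)+\Lambda\|U_n\|$, which yields (7). ∎

**Truncating the exponential.** Replace the rotation by a matrix $\tilde U(a,s)$ within $\tau\le\lambda h/6$ of it in operator norm. Write $H_n=H(\mathrm{Law}\,x_n)$. For fixed $s$, the map $b\mapsto\tilde Ub$ changes the relative entropy of $(a,b)$ by
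$$\mathbb E\big[\tfrac12(|\tilde Ub|^2-|b|^2)-\log|\det\tilde U|\big]\le\tfrac32\tau\,\mathbb E|b|^2+2\tau d.$$
Theorem 2.2 gives $\|b\|^2\le2+4H_n$. Data processing, convexity and the refresh then yield
$$H_{n+1}\le\alpha^2\big((1+6\tau)H_n+5\tau\big)\le\alpha H_n+5\tau.$$
Hence $H_n\le\alpha^nH_0+10\tau/(\lambda h)$ for all $n$.

## Appendix D. Proof of Proposition 4.2

We use a heat-flow transport map, as in Mikulincer and Shenfeld (2023). Fix $\sigma>0$ and an independent $\eta\sim\gamma$. Let $Y^r=rz_0+\sigma\eta$ for $0\le r\le1$. The laws of $Y^r$ solve the continuity equation with velocity $\mathbb E[z_0\mid Y^r=y]$. This velocity is smooth and bounded. Its Jacobian $r\sigma^{-2}\mathrm{Cov}(z_0\mid Y^r=y)$ is also bounded, because $\mu$ has compact support.

Composing $x\mapsto\sigma x$ with the flow of this velocity gives a bi-Lipschitz diffeomorphism $\psi$ with $\psi_\#\gamma=\mathrm{Law}\,Y^1$. Set $X_t=\psi^{-1}(z_t+\sigma\eta)$. Then $\kappa=0$ and the reconstruction error is $\sigma$.

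Stationarity gives $v^*\in\mathcal S$. Moreover $D\psi(X_0)v^*(X_0)=\mathbb E[F(z_0)\mid X_0]$. If $L_F$ is the Lipschitz constant of $F$, Jensen's inequality gives
$$\|D\psi\,v^*-F\circ\psi\|_\gamma\le L_F\sigma.$$

Smooth compactly supported elements of $\mathcal S$ are dense in $\mathcal S$. Indeed, the projections of polynomial fields are dense, and by Appendix A each has the form $\delta M$ with $M$ skew and polynomial. Multiplying $M$ by smooth cutoffs gives the required approximations.

Choose such a field $v$ with $\Lambda\|v-v^*\|_\gamma\le\sigma$. It is $L$-regular for some $L$, it has $\Gamma=0$, and its flow preserves $\gamma$. The curve $y_t=\psi(\Phi^v_t(X_0))$ therefore satisfies $\|\dot y_t-F(y_t)\|\le(1+L_F)\sigma$ at all times. By Grönwall's inequality,
$$e_v(t)\le\sigma e^{L_Ft}\big(1+(1+L_F)t\big).$$
Choose $\sigma$ so that this is at most $\beta/2$ on $[0,T]$. Then choose $h$ so that the remaining term of (7) is at most $\beta/2$. ∎

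## Appendix E. Proof of Proposition 4.3

By scaling, take $L=1$. Mollify $(\min_ip_i-\frac1{2k})_+$ on $\mathbb R^k$ at radius $\frac1{4k}$. The result $\chi$ is smooth, nonnegative and 1-Lipschitz. It is supported inside the open positive orthant, and $\chi(p)\ge\frac1{4k}$ when $\min_ip_i\ge\frac1k$. For $\omega\in\{\pm1\}^k$, put $\chi_\omega(p)=\chi(\omega_1p_1,\dots,\omega_kp_k)$.

Form $\lfloor d/(k+1)\rfloor$ blocks of coordinates $(p,q)\in\mathbb R^k\times\mathbb R$. On each block set $v(p,q)=(0,f(p))$, where $f=\sum_\omega\vartheta_\omega\chi_\omega$. All the signs $\vartheta_\omega$, in all blocks, are independent and uniform. Set the remaining components of $v$ to zero. Then $v$ is 1-regular.

By Appendix A, the $q$-component of $\Pi v$ in a block is
$$\mathcal N(\mathcal N+1)^{-1}f=f-\sum_\omega\vartheta_\omega w_\omega,\qquad w_\omega=\int_0^1P_c\chi_\omega\,dc .$$

By Markov's inequality, a given block of $X$ satisfies $\sum_i|p_i|\le2k$ with probability at least $1/2$. On this event and for $c\le1/k$, the numbers $u_i=(1/k+c|p_i|)/s$ sum to at most $6$. A standard normal variable exceeds $u\in[0,6]$ with probability at least $\frac12e^{-Cu}$. Hence, for every $\omega$,
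$$P_c\chi_\omega(p)\ge\frac{2^{-k}}{Ck},\qquad\text{and so}\qquad w_\omega(p)\ge\frac{2^{-k}}{Ck^2}.$$

Each evaluation of $(v,Dv)$ depends on at most one sign per block. Reveal these signs, and also the sign of the orthant containing $p$. At least $2^k-K-1\ge K/2$ signs in the block remain independent and uniform, given everything the procedure has seen. Since $2^k<4K$, the conditional variance of the $q$-component is at least
$$\frac K2\cdot\frac{4^{-k}}{Ck^4}\ge\frac1{C'Kk^4}.$$
Summing over the blocks and dividing by $d$, the mean squared error averaged over the signs is at least $1/(CKk^5)$. Some choice of signs attains at least this average. ∎
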